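# Atom exchange and dimer formation in fast dimer–soliton collisions of coupled quasi-one-dimensional dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the fast collision of a soliton dimer with a bright soliton in two dipolar condensate tubes, a regime that simulations classify as elastic. We obtain the outgoing state through second order in the inverse relative speed $1/v$, with a proved $O(v^{-3})$ error. The collision always exchanges an explicit number of atoms, of order $v^{-2}$, and changes the internal energy of the dimer by an explicit amount at order $v^{-4}$. The exchanged atoms turn the single soliton into a second, unbalanced dimer, which remains bound up to times $\exp(v^\theta)$ for every $\theta<1$. The results hold at fixed coupling and large speed, and at any fixed nonzero speed and weak coupling. They require no variational ansatz and no spectral assumption on the solitons.

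## 1. Introduction

Solitary waves that cross quickly have little time to affect one another. For scalar nonlinear Schrödinger equations, Abou Salem, Fröhlich and Sigal [1] proved that fast solitons approximately keep their shape for times of order $\log v$. Formal expansions in $1/v$ are common in optics [2]. With several components, collisions can also redistribute intensity. This is known exactly for the integrable Manakov system [3], appears as polarization scattering in fibres [4], and is seen numerically in nonintegrable systems [5].

In dipolar condensates, solitons in separate tubes attract and form dimers [6]. Collisions of dipolar solitons have been studied by simulations and variational approximations [7–9]. The closest work is that of Hegde, Nayak, Ghosh and Nath [10], who simulated a dimer colliding with a single soliton. They found reflection at low speed, inelastic resonances at intermediate speed, two outgoing dimers at particular speeds, and elastic passage at high speed. We know of no analytical treatment of this collision.

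Here we replace the high-speed scenario of [10] by quantitative laws with error bounds. We also prove that two-dimer formation needs no resonance: it occurs in every sufficiently fast collision, with a computable yield. The proofs use harmonic expansions from nonlinear geometric optics [11], concentration-compactness [12], and localized virial estimates of the type introduced in [13, 14].

Section 2 defines the model and section 3 treats the isolated ground states. Section 4 derives the outgoing state, and section 5 proves that the second dimer survives. Section 6 lists what remains open.

## 2. Setup and Model

We use the geometry of [10]: two tubes along $z$, a distance $y_0=d\,l_\perp$ apart, with dipoles pointing from one tube to the other. Here $l_\perp$ is the oscillator length of the transverse trap, whose frequency is $\omega_\perp$.

Write the dimensionless contact and dipolar couplings as $(\tilde g,\tilde g_d)=\epsilon(\gamma,\gamma_d)$, with $0<\epsilon\le1$. Measure length in $l_\perp/\epsilon$ and time in $1/(\epsilon^2\omega_\perp)$. Then

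$$i\partial_t\psi_j=-\tfrac12\psi_j''+W_j\psi_j,\qquad W_j=\sum_{l=1}^2V_{jl}*n_l,\qquad n_l=|\psi_l|^2. \tag{1}$$

Let $a=\hat V_{11}=\hat V_{22}$ and $b=\hat V_{12}=\hat V_{21}$. Averaging the three-dimensional interaction over the transverse Gaussians gives

$$a(q)=\gamma+\tfrac{4\pi}3\gamma_d\,\mathcal F_0(\epsilon q),\qquad b(q)=\tfrac{4\pi}3\gamma_d\,\mathcal F_d(\epsilon q),$$

$$\begin{aligned}\mathcal F_d(q)&=\int\frac{d^2\kappa}{2\pi}\Big(\frac{3\kappa_y^2}{\kappa^2+q^2}-1\Big)e^{-\kappa^2/2-i\kappa_yd}\\&=-e^{-d^2/2}+\frac32\int_1^\infty\frac{\rho-d^2}{\rho^3}\,e^{-d^2/(2\rho)-(\rho-1)q^2/2}\,d\rho .\end{aligned} \tag{2}$$

The second form follows by writing $1/(\kappa^2+q^2)$ as a Laplace integral. Put $a_0=a(0)$ and $b_0=b(0)$. We assume throughout that

$$\gamma_d>0,\qquad d\ge2,\qquad a_0=\gamma+\tfrac{2\pi}{3}\gamma_d<0 .$$

The values $\tilde g=-0.9$, $\tilde g_d=0.37$, $d=7.5$ of [10] satisfy these conditions.

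By (2), each kernel $V$ is a delta function plus a superposition $V^{\rm reg}$ of Gaussians with weight $O(\rho^{-2})$. Hence, uniformly in $\epsilon$,

$$\begin{gathered}\int\big(|V^{\rm reg}|+|z\partial_zV^{\rm reg}|\big)\le C,\qquad |V^{\rm reg}|+|z\partial_zV^{\rm reg}|\le C|z|^{-3},\\ |q^i\hat V^{(i)}(q)|\le C_i .\end{gathered} \tag{3}$$

The weight in (2) changes sign only at $\rho=d^2$. The integral is therefore at most $e^{-(d^2-1)q^2/2}$ times its value at $q=0$. That value is $2e^{-d^2/2}-2(1-e^{-d^2/2})/d^2$, which is negative for $d\ge2$. Thus

$$b(q)\le-\tfrac{4\pi}{3}\gamma_de^{-d^2/2}<0\quad\text{for all }q. \tag{4}$$

The dimer and soliton have physical wave numbers $\pm k_i$. Their scaled velocities are $\pm k$, with relative speed

$$v=2k=2k_il_\perp/\epsilon .$$

We fix $\gamma,\gamma_d,d$ and let $v\to\infty$, with $\epsilon$ either fixed or tending to zero. The second case includes every fixed physical speed at weak coupling.

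Equation (1) is globally well posed in $H^1$ and preserves the Schwartz class. It conserves both atom numbers $\|\psi_j\|^2$ and the energy

$$E(\psi)=\tfrac12\|\psi'\|^2+\tfrac12\sum_{j,l}\langle n_j,V_{jl}*n_l\rangle .$$

Unlabelled norms are $L^2$ norms. We write $n=n_1+n_2$, $J_j=\operatorname{Im}\bar\psi_j\psi_j'$ and $\langle\tau\rangle=(1+\tau^2)^{1/2}$.

## 3. Isolated soliton and dimer

Let $I(N)$ be the least energy of a single component with atom number $N$ and kernel $V_{11}$ or $V_{11}+V_{12}$. Wide trial functions give $I(N)<0$. Rescaling the amplitude gives $I(cN)\le c^2I(N)<cI(N)$ for $c>1$. These inequalities exclude vanishing and splitting in the concentration-compactness argument [12]. Minimizing sequences are therefore precompact in $H^1$ up to translation, also when $\epsilon$ varies in $[0,1]$.

Call the unit-norm minimizers $S$ and $D$, respectively. They are positive up to a phase, and we put their centroids at zero. They satisfy $H_SS=H_DD=0$, where

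$$H_S=-\tfrac12\partial^2+V_{11}*S^2+\omega_S,\qquad H_D=-\tfrac12\partial^2+(V_{11}+V_{12})*D^2+\omega_D .$$

Each frequency is at least $2|I(1)|$, so the profiles and their derivatives decay exponentially, uniformly in $\epsilon$. We do not assume uniqueness. If there are several solitons $S$, we take one with the least $\omega_S$.

The energy of two occupied tubes is the sum of two scalar energies with kernel $V_{11}+V_{12}$, plus
$$-\tfrac12\langle n_1-n_2,V_{12}*(n_1-n_2)\rangle .$$
By (4), this last term is positive unless $n_1=n_2$. So the ground-state dimers are exactly the pairs $(D,D)$, up to translation and phases, and they have the same compactness property. Set $E_D=E(D,D)$ and $E_S=E(S,0)$.

As $\epsilon\to0$, the profiles tend to $\sqrt{\kappa/2}\,\operatorname{sech}\kappa z$, with $\kappa_S=|a_0|/2$ and $\kappa_D=|a_0+b_0|/2$.

**Lemma 1.** Let $(N_1,N_2,E_0)$ be $(1,1,E_D)$ or $(1,0,E_S)$. Suppose that $|\|f_j\|^2-N_j|\le\delta^2$ and $E(f)\le E_0+\delta^2$, with $\delta\to0$. Then $f$ is $o(1)$-close in $H^1$ to a ground state, with some centre $z_0$ and frequency $\omega$, and

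$$\|\operatorname{Im}\bar f_jf_j'\|_{L^1}\le C\delta,\qquad \|f\|_{H^1(|z-z_0|>R)}\le C(\delta+R^{-1}). \tag{5}$$

In the soliton case, $\|f_2\|_{H^1}\le C\delta$. After dropping $f_2$ in that case,

$$E(f)\ge E_0+\sum_{j:\,N_j=1}(\omega+o(1))(1-\|f_j\|^2). \tag{6}$$

*Proof.* The Gagliardo–Nirenberg inequality bounds $f$ in $H^1$. In the soliton case,
$$E(f)\ge E(f_1,0)+\tfrac12\|f_2'\|^2-C\delta^2,\qquad E(f_1,0)\ge E_S-C\delta^2 .$$
This bounds $f_2$, which we now drop.

Normalizing the components changes $E$ by $O(\delta^2)$, so compactness gives the closeness. During this normalization, the derivative of $E$ with respect to each atom number is $-\omega+o(1)$. This proves (6).

Next,
$$\tfrac12\sum_j\int\frac{(\operatorname{Im}\bar f_jf_j')^2}{|f_j|^2}=E(f)-E(|f_1|,|f_2|)\le C\delta^2 .$$
Cauchy–Schwarz gives the current bound.

Finally, split $f$ into $f^{\rm in}$ and $f^{\rm out}$ with a quadratic partition of unity varying on $R/2\le|z-z_0|\le R$. For large $R$ the mean field is small on the outer part, so
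$$E(f)\ge E(f^{\rm in})+\tfrac12\|\partial_zf^{\rm out}\|^2-\tfrac\omega4\|f^{\rm out}\|^2-CR^{-2}.$$
The argument for (6) gives $E(f^{\rm in})\ge E_0+\frac\omega2\|f^{\rm out}\|^2-C\delta^2$. This proves (5) for large $R$. For bounded $R$ it is immediate. ∎

## 4. Dimer–soliton scattering

### 4.1. The outgoing state

Put $x=z-kt$ and $y=z+kt$. At a fixed time $t=-t_0\le-1$, prepare

$$\psi=e^{i(kz-k^2t/2+\omega_Dt)}(D,D)(x)+e^{i(-kz-k^2t/2+\omega_St+\vartheta)}(S,0)(y),$$

with an arbitrary phase $\vartheta$.

To separate the outgoing objects, fix a smooth, odd, nondecreasing $\varphi$ with $\varphi(\zeta)=2\zeta$ on $[0,\frac13]$ and $\varphi=1$ on $[\frac12,\infty)$. Fix smooth cutoffs with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(\zeta)=1$ for $\pm\zeta\ge\frac13$. For $t\ge1$ and $\xi=z/t$, define

$$\Theta_1(\xi)=k^2\int_{1/2}^{\xi/k}\varphi,\qquad\tilde\psi=e^{-it\Theta_1(\xi)}\psi,\qquad\psi^\pm=\chi_\pm(\xi/k)\,\tilde\psi .$$

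Thus $\psi^+$ and $\psi^-$ are the right and left parts of the field, with their Galilean phases removed. We use the norms $\|f\|_s=\|f\|_{H^s}+\||x|^sf\|$, for integers $s\ge1$, in the appropriate moving coordinate.

The result involves the constants

$$\alpha=a(v),\quad\alpha_1=va'(v),\quad\beta=b(v),\quad\beta_1=vb'(v),$$
$$c_1=a_0+\alpha,\quad c_2=b_0,\quad c_3=c_1+c_2,$$

and the functions

$$U_1=V_{11}*S^2+\alpha S^2,\qquad U_2=V_{12}*S^2,\qquad Q=(V_{12}-V_{11})*S^2,$$
$$\Phi_j(y)=\int_{-\infty}^yU_j\quad(j=1,2),\qquad\mu(x)=\int_x^\infty D^2 .$$

**Theorem 1.** Let $A(t,x)$ and $B(t,y)$ be the separate solutions of (1) with data

$$\begin{aligned}
A_1(0)&=e^{-ic_1/v}\big[D+v^{-2}\{(c_1-\alpha_1)D'+\beta^2\mu D\}\big],\\
A_2(0)&=e^{-ic_2/v}\big[D+v^{-2}\{c_2D'-\beta^2\mu D\}\big],\\
B_1(0)&=e^{-ic_3/v}\big[S-v^{-2}\{(c_3-\alpha_1)S'+\tfrac12\beta^2S\}\big],\\
B_2(0)&=e^{-ic_3/v}\big[-i\beta v^{-1}S+v^{-2}\{(\beta_1-\beta)S'+\beta(yQ+\Phi_1-\Phi_2)S\}\big].
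\end{aligned} \tag{7}$$

For every $T\ge t_0$ and all large $v$, uniformly in $\epsilon$ and $\vartheta$,

$$\|\psi^+-A\|_1+\|\psi^--e^{i\vartheta}B\|_1\le C_Tv^{-3},\qquad1\le t\le T .$$

### 4.2. Proof of Theorem 1

**Step 1: harmonics.** Write $\psi=\sum_{m\text{ odd}}e^{i(mkz-k^2t/2)}u_m(t,z)$ and $p=-i\partial_z$. This solves (1) if

$$(\mathcal T_m-\Omega_m)u_m=\mathcal N_m(u), \tag{8}$$

where $\mathcal T_m=i\partial_t+imk\partial_z+\frac12\partial_z^2$, $\Omega_m=(m^2-1)k^2/2$, and

$$\mathcal N_{m,j}=\sum_{m_1-m_2+m_3=m}\ \sum_l\big[\hat V_{jl}((m_1-m_2)k+p)(u_{m_1,l}\bar u_{m_2,l})\big]u_{m_3,j}.$$

Initially only $u_{\pm1}$ are nonzero. The symmetry $u_m\mapsto e^{i(1-m)\vartheta/2}u_m$ lets us take $\vartheta=0$.

Use the norm $\sum_m|m|\|u_m\|_s$, with the $m$th weight centred at $mkt$. The kernels are finite measures, $H^s$ is an algebra, and
$$z-mkt=(z'-m_1kt)-(z'-m_2kt)+(z-m_3kt).$$
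So $\mathcal N$ is a bounded trilinear map, uniformly in $v$. The linear flow is also uniformly bounded for $|t|\le T$.

Gronwall's inequality now gives a stability principle. If a bounded approximate solution has initial error and time-integrated residual $O(\delta)$, with $\delta$ small, the exact solution stays within $O(\delta)$ of it. In the rest of this proof, $O(\cdot)$ bounds hold for every $s$.

**Step 2: the two principal harmonics.** First truncate (8) to $m=\pm1$. Set $u_1=e^{i\omega_Dt}\mathsf A(t,x)$, $u_{-1}=e^{i\omega_St}\mathsf B(t,y)$ and $X=(\mathsf A;\mathsf B)$. With $\tau=vt=y-x$, the system is
$$\dot X=F(X)+G(\tau,X).$$
Here $F$ generates the separate evolutions, and

$$\begin{aligned}
iG^A_j&=\sum_l\Big\{(V_{jl}*|\mathsf B_l|^2)\mathsf A_j+[\hat V_{jl}(v+p)(\mathsf A_l\bar{\mathsf B}_l)]\mathsf B_j\Big\},\\
iG^B_j&=\sum_l\Big\{(V_{jl}*|\mathsf A_l|^2)\mathsf B_j+[\hat V_{jl}(v-p)(\mathsf B_l\bar{\mathsf A}_l)]\mathsf A_j\Big\}.
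\end{aligned} \tag{9}$$

The initial value $X_0=(D,D;S,0)$ satisfies $F(X_0)=0$. Let $L=F'(X_0)$ and $G_0=G(\tau,X_0)$, and let $G_0'$ be the derivative of $G$ in $X$ at $X_0$.

By (3), $G$ and its derivatives in $X$ are $O(\langle\tau\rangle^{-3})$ on bounded sets of Schwartz functions. Up to $O(\langle\tau\rangle^{-4})$, the vector $G_0$ is a spatially constant phase rotation of each component. Since $L$ annihilates such rotations, $LG_0=O(\langle\tau\rangle^{-4})$.

Let $X_1=\int_{-\infty}^\tau G_0$. For $\pm\tau>0$, define

$$Z_1=\int_{\pm\infty}^\tau G_0,\qquad Z_2=\int_{\pm\infty}^\tau(LZ_1+G_0'X_1).$$

Both are $O(\langle\tau\rangle^{-2})$. At $\tau=0$ they jump by $-Y_1$ and $-Y_2$, where

$$Y_1=\int_{\mathbb R}G_0\,d\tau,\qquad Y_2=-L\int_{\mathbb R}\tau G_0\,d\tau+\int_{\mathbb R}G_0'X_1\,d\tau .$$

Set $Y=X_0$ for $t<0$. For $t>0$, let $Y$ solve $\dot Y=F(Y)$ with $Y(0)=X_0+Y_1/v+Y_2/v^2$. Then
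$$X^{\rm app}=Y+Z_1/v+Z_2/v^2$$
is continuous in time. Its residual is

$$\big[F(Y)+LZ_1/v-F(X^{\rm app})\big]+\big[G_0+G_0'X_1/v-G(\tau,X^{\rm app})\big].$$

Both $Y-X_0$ and $\dot Y$ are $O(1/v)$. The first bracket is therefore $O(v^{-2}\langle\tau\rangle^{-2})$. The second has the same bound, because $X^{\rm app}-X_0-X_1/v=O(v^{-2}\langle\tau\rangle)$.

The initial error and the residual integrated over $t$ are thus $O(v^{-3})$. Stability gives
$$X=Y+O(v^{-3}),\qquad 1\le t\le T.$$

**Step 3: evaluation of $Y(0)$.** By (3), for all real $p$,
$$|\hat V(v\pm p)-\hat V(v)\mp p\hat V'(v)|\le Cp^2/v^2 .$$
Integrating (9) therefore gives

$$Y_1=\Big(-ic_1D-\frac{\alpha_1}vD',\ -ic_2D;\ -ic_3S+\frac{\alpha_1}vS',\ -i\beta S+\frac{\beta_1}vS'\Big)+O(v^{-2}).$$

We need $Y_2$ only up to $O(1/v)$, and omit errors of that size. Define
$$U_3=(V_{11}+V_{12})*D^2+\alpha D^2,\qquad\Phi_3(x)=\int_x^\infty U_3 .$$
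Each $U_j$ has integral $c_j$ and zero first moment. Hence
$$-\int\tau G_0\,d\tau=i(-c_1xD,-c_2xD;\,c_3yS,\beta yS).$$
For real $f$, the operator $L$ sends $if$ to $H_Df$, $H_Df$, $H_Sf$ and $(H_S+Q)f$ in the four components. Therefore

$$-L\int\tau G_0\,d\tau=\big(c_1D',\ c_2D';\ -c_3S',\ \beta(yQS-S')\big).$$

Also $X_1=-i(\Phi_1D,\Phi_2D;\Phi_3S,\beta\mu S)$. This is purely imaginary, so it changes no density at first order. Equation (9) gives

$$\begin{aligned}
(G_0'X_1)^A_{1,2}&=\big(-U_{1,2}\Phi_{1,2}\pm\beta^2\mu S^2\big)D,\\
(G_0'X_1)^B_1&=-\big(U_3\Phi_3+\beta^2\mu D^2\big)S,\\
(G_0'X_1)^B_2&=-\beta\big[U_3\mu+D^2(\Phi_3-\Phi_1+\Phi_2)\big]S .
\end{aligned}$$

Integrate the first line over $y$ and the others over $x$, using $U_3\mu+D^2\Phi_3=-(\mu\Phi_3)'$. The four results are

$$\big(-\tfrac12c_1^2+\beta^2\mu\big)D,\quad\big(-\tfrac12c_2^2-\beta^2\mu\big)D,\quad-\tfrac12(c_3^2+\beta^2)S,\quad\beta(\Phi_1-\Phi_2-c_3)S .$$

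Adding the terms shows that $Y(0)$ equals (7) up to $O(v^{-3})$.

**Step 4: the remaining harmonics.** The exact truncated solution produces sources $f_m=\mathcal N_m$ at $m=\pm3$, where $\Omega_m=v^2$. Each source contains $u_1\bar u_{-1}$ or its conjugate, so $\partial_t^if_m=O(v^i\langle vt\rangle^{-2})$.

Form $u^{\rm app}$ by adding the harmonics $-v^{-2}f_m-v^{-4}\mathcal T_mf_m$. Its residual $\mathcal R$ in (8) satisfies $\partial_t^i\mathcal R=O(v^{i-2}\langle vt\rangle^{-2})$. Stability gives $r=u-u^{\rm app}=O(v^{-3})$.

Split $r$ into $r^{\rm lo}$, with $|m|=1$, and $r^{\rm hi}$. The equation gives $\partial_tr^{\rm lo}=O(v^{-2})$. For $|m|\ge3$,

$$(\mathcal T_m-\Omega_m)r_m=g_m+O(r^{\rm hi}),\qquad g=\mathcal N(u^{\rm app}+r^{\rm lo})-\mathcal N(u^{\rm app})-\mathcal R .$$

The source $g$ has finitely many harmonics. It satisfies $g=O(v^{-2})$ and $\int\|\mathcal T_mg_m\|_s\,dt=O(v^{-2})$. Applying Gronwall's inequality to $r_m+g_m/\Omega_m$ gives $r^{\rm hi}=O(v^{-4})$.

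For $t\ge1$, all higher harmonics together are therefore $O(v^{-4})$. Passing to $\|\psi^\pm\|_1$ costs one factor of $v$. Finally, $u_{\pm1}$ is smaller than every power of $1/v$ at distances at least $kt/2$ from $\pm kt$, so the cutoffs add no further error. ∎

### 4.3. Atom exchange and excitation

**Exchange.** Let $N_j^\pm=\|\psi_j^\pm\|^2$. Since $\int\mu D^2=\frac12$, Theorem 1 gives

$$(N_1^+,N_2^+;N_1^-,N_2^-)=(1+P,\,1-P;\,1-P,\,P)+O(v^{-3}), \tag{10}$$

$$P=\frac{\beta^2}{v^2}=\left[\frac{2\pi\tilde g_d\,\mathcal F_d(2k_il_\perp)}{3k_il_\perp}\right]^2. \tag{11}$$

By (4), $P\ge cv^{-2}$ with $c>0$, so **no sufficiently fast collision is elastic**. Expression (11) has the form of a Born reflection probability: atoms in different tubes backscatter and trade places between the two objects.

The transferred atoms feel the operator $h=-\frac12\partial^2+V_{12}*S^2$. Its potential has integral $b_0<0$, so it has a positive normalized ground state $\phi_0$ with energy $-e_0<0$. Since $B_2=O(1/v)$ acts on $B_1$ only quadratically,

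$$B_2(t)=e^{-ith}B_2(0)+O(v^{-3}). \tag{12}$$

The population of $\phi_0$ is therefore $\langle\phi_0,S\rangle^2P+O(v^{-4})$, which is positive for large $v$.

**Excitation.** Put $\Delta=c_1-\alpha_1-c_2$. In (7), the two centroids of the original dimer differ by $-\Lambda v^{-2}+O(v^{-4})$, where

$$\Lambda=\Delta+2\beta^2\int\mu(1-\mu)\,dx .$$

Apart from phases and a common translation, the deformation is $v^{-2}(D_*,-D_*)$, with $D_*=\frac12\Delta D'+\beta^2\mu D$.

Define the change in internal energy, corrected for total atom number, by
$$\delta E=E(\psi^+)-E_D+\omega_D(\|\psi^+\|^2-2).$$
This functional is conserved along $A(t)$ and stationary at $(D,D)$. Since $A(t)$ stays within $O(v^{-2})$ of that state up to phases, the error in Theorem 1 changes it by $O(v^{-5})$. Taylor expansion gives

$$\delta E=\mathcal Q(D_*)\,v^{-4}+O(v^{-5}), \tag{13}$$
$$\mathcal Q(f)=2\langle f,H_Df\rangle+4\langle Df,(V_{11}-V_{12})*(Df)\rangle .$$

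Differentiating $H_DD=0$ shows that $\mathcal Q(D')=2K$, where $K=-\langle(D^2)',V_{12}*(D^2)'\rangle>0$. Thus $\mathcal Q(D_*)=\frac12K\Delta^2+O(\beta^2)$. The first term is the energy of a stretched bond.

At weak coupling, $\mu D\to D/2+D'/(2\kappa_D)$, and the coefficients become elementary:

$$\Lambda=\Delta+\frac{\beta^2}{\kappa_D}+o(1),\qquad\mathcal Q(D_*)=\frac2{15}|b_0|\kappa_D^3\Lambda^2+\frac13(a_0-b_0)\kappa_D\beta^4+o(1).$$

As a check, let also $k_il_\perp\to0$. Then $\Lambda\to(a_0-b_0)(2a_0+3b_0)/(a_0+b_0)$. Both coefficients vanish at $a_0=b_0$, as the integrability of the Manakov system requires [3].

## 5. Survival of the second dimer

Let $e_*$ be the largest value of $e_0$ among all ground-state solitons, and set

$$f_b=\frac{e_0}{e_*}\langle\phi_0,S\rangle^2>0 .$$

The ratio $e_0/e_*$ equals one if the soliton is unique, and tends to one as $\epsilon\to0$.

**Theorem 2.** Fix $0<\theta<1$. As $v\to\infty$, the following hold uniformly for $1\le t\le\exp(v^\theta)$.

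1. The fields $\psi^+$ and $\psi^-$ are $o(1)$-close in $H^1$ to a ground-state dimer and soliton, centred at $z_\pm(t)=\pm kt+O(1+t/v)$. Equation (10) remains valid.
2. For every $\sigma>0$ there is a radius $R$, independent of $v$ and $t$, such that for all large $v$,
$$\int_{|z-z_-(t)|\le R}|\psi_2|^2\,dz\ge(f_b-\sigma)P .$$

*Proof.* **Step 1: virial identities.** For a smooth function $\Theta(\xi)$, set

$$\mathcal M_j=\frac{d}{dt}\Big(t\int\Theta n_j\Big)=\int\big[\Theta'J_j+(\Theta-\xi\Theta')n_j\big].$$

The local laws $\partial_tn_j=-J_j'$ and $\partial_tJ_j=-(|\psi_j'|^2-n_j''/4)'-n_jW_j'$ give

$$\dot{\mathcal M}_j=\frac1t\int\Theta''|\psi_j'-i\xi\psi_j|^2-\frac1{4t^3}\int\Theta''''n_j-\int\Theta'n_jW_j' . \tag{14}$$

For $\Theta=\Theta_1$, completing the square gives

$$E(\tilde\psi)+\int wn=E(\psi)-\mathcal M_1-\mathcal M_2,\qquad w=\xi\Theta_1'-\Theta_1-\tfrac12(\Theta_1')^2 . \tag{15}$$

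The function $w$ vanishes for $|\xi|\ge k/2$ and obeys $w'=(\xi-\Theta_1')\Theta_1''$. Integrating inward gives $w\ge ck^2(1-|\varphi|)$.

**Step 2: proof of part 1.** Let $\delta=M/v$, with $M$ large. Suppose that, up to some time, both $\psi^\pm$ satisfy the hypotheses of Lemma 1 and $\int wn\le\delta^2$. By Theorem 1, this holds at $t=1$. Constants may for now depend on $M$.

By (5), the atom number in a smooth window that surrounds a centre and moves at velocity $\pm k$ changes at rate $O(\delta)$. Within a time $c/\delta$, the centre can therefore move only a bounded distance relative to the window. Iteration gives $z_\pm=\pm kt+O(1+t/v)$.

Let $\mathcal O_R$ be the set of points farther than $R$ from both centres, and let $\mathcal Z=\{|z|\le kt/3\}$. Lemma 1 and the lower bound on $w$ give

$$\begin{gathered}\|\tilde\psi\|_{H^1(\mathcal O_R)}\le C(v^{-1}+R^{-1}),\\ \|\psi\|_{L^2(\mathcal Z)}\le Cv^{-2},\qquad\|\psi'-i\xi\psi\|_{L^2(\mathcal Z)}\le Cv^{-1}.\end{gathered} \tag{16}$$

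The continuity equation then yields

$$|\dot N_j^\pm|\le\frac C{vt}\int_{\mathcal Z}|J_j-\xi n_j|\le\frac{C}{v^4t}. \tag{17}$$

Suppose that $|\Theta''|\le C$ and that $\Theta'$ is constant within distance $2R$ of each centre. Then

$$\Big|\sum_j\int\Theta'n_jW_j'\Big|\le\frac Ct\big[(v^{-1}+R^{-1})^4+R^{-3}\big]. \tag{18}$$

To see this, symmetrize the double integral. Its regular part acquires the factor $\Theta'(z/t)-\Theta'(z'/t)$, bounded by $C|z-z'|/t$. Pairs of points in $\mathcal O_R$ give the first term of (18), by (3) and (16). Every other contributing pair is separated by at least $R$ and gives the second term. The delta parts are multiples of $t^{-1}\int\Theta''n_jn_l$ and obey the first bound.

Apply (14) and (18) to $\Theta_1$, with $R=kt/8$. Since $\Theta_1''\ge0$, the left side of (15) increases by at most $C(v^{-3}+v^{-4}\ln t)=O(v^{-3})$. Moreover, (3) and (16) give
$$E(\tilde\psi)=E(\psi^+)+E(\psi^-)+O(v^{-3}).$$
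Evaluating the energies at $t=1$ from (7), we obtain

$$E(\psi^+)+E(\psi^-)+\int wn\le E_D+E_S+P\big(\omega_S+\langle S,hS\rangle\big)+O(v^{-3}). \tag{19}$$

Integrating (17) proves (10). By (10), neither energy can fall below its ground-state value by more than $C_0v^{-2}$, where $C_0$ is independent of $M$ for large $v$. Together with (19), this strictly improves all the assumed bounds if $M$ is large enough. Continuity proves part 1.

The gain and loss in $N_1^+$ and $N_2^+$ cancel in (6), so $E(\psi^+)\ge E_D-o(P)$. Consequently,

$$E(\psi^-)\le E_S+P\big(\omega_S+\langle S,hS\rangle+o(1)\big). \tag{20}$$

**Step 3: the energy of the escaping atoms.** The potential in $h$ is bounded and $O(|y|^{-3})$. For such potentials there are no positive eigenvalues, and asymptotic completeness holds [15]. Thus $e^{-ith}S$ is the sum of its bound-state part, a free wave $e^{it\partial^2/2}S_{\rm out}$, and a remainder tending to zero in $H^1$. With $E_{\rm out}=\frac12\|S_{\rm out}'\|^2$,

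$$\langle S,hS\rangle-E_{\rm out}\le-e_0\langle\phi_0,S\rangle^2 . \tag{21}$$

If $\epsilon\to0$, we use the limiting $S$ and $h$ here.

Choose a smooth even function $\lambda(q)$ that vanishes for $|q|\le\eta$, for some $\eta>0$, with $0\le\lambda''\le1$ and $\lambda''$ compactly supported. Such functions approximate $q^2/2$ from below. Given $\sigma'>0$, we can therefore arrange that $\langle S_{\rm out},\lambda(p)S_{\rm out}\rangle>E_{\rm out}-\sigma'$.

From now on, $\mathcal M_j$ refers to
$$\Theta_2(\xi)=\chi_-^2(\xi/k)\lambda(q),\qquad q=\xi+k .$$
Let $n_j^-$ and $J_j^-$ be the densities and currents of $\psi^-$. By (16) and $k\int(1-|\varphi|)n=O(v^{-3})$,

$$\mathcal M_j=\int\big[\lambda'J_j^--(q\lambda'-\lambda)n_j^-\big]+O(v^{-3}). \tag{22}$$

Evaluate this at a fixed time $T$, using (12). As $T\to\infty$, the bound states drop out, and on the free wave $q=y/T$ may be replaced by the momentum $p$. The weight then becomes $\lambda(p)$. So for large $T$, and then large $v$,

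$$\mathcal M_2(T)\ge P(E_{\rm out}-\sigma'). \tag{23}$$

**Step 4: this energy does not return.** Constants in this step may depend on $\lambda$, but not on $T$.

For $t\ge T$, the function $\Theta_2$ vanishes within distance $2R$ of both centres, where $R=\eta t/4$. Its derivatives are bounded. Also, $\Theta_2''\ge0$ outside $\mathcal Z$, and $\Theta_2''=O(1/v)$ on $\mathcal Z$. On the support of $\Theta_2'$, Lemma 1, (3) and (16) give
$$\|n_2\|\le Cv^{-2},\qquad\|W_2'\|\le C(v^{-2}+t^{-2}).$$
Equations (14), (16) and (18) therefore imply

$$\begin{aligned}\dot{\mathcal M}_2&\ge-Cv^{-2}\big(t^{-2}+v^{-2}+(vt)^{-1}\big),&&t\ge T,\\
\dot{\mathcal M}_1+\dot{\mathcal M}_2&\ge-Cv^{-3}/t,&&t\ge v.\end{aligned} \tag{24}$$

To connect these inequalities, consider $\mathcal I=t\int\Theta_2n_1\ge0$, whose derivative is $\mathcal M_1$. The weighted bound in Theorem 1 gives $\mathcal I(T)\le C/T$. Equations (16) and (22) give $|\mathcal M_1|\le C(v^{-2}+t^{-2})$. Thus $\mathcal I(v)\le C/T$ for large $v$.

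Since $\mathcal I$ stays nonnegative, there is a time $t_1\in[v,v^2/\sqrt T]$ with $\mathcal M_1(t_1)\ge-Cv^{-2}/\sqrt T$. Use the first inequality in (24) up to $t_1$, and the second afterwards. Since $P\ge cv^{-2}$ and $\ln t=o(v)$, taking $T$ large gives

$$\begin{aligned}\mathcal M_2&\ge P(E_{\rm out}-2\sigma'),&&T\le t\le t_1,\\
\mathcal M_1+\mathcal M_2&\ge P(E_{\rm out}-2\sigma'),&&t_1\le t\le\exp(v^\theta).\end{aligned} \tag{25}$$

**Step 5: binding.** Form $\psi^\sharp$ from $\psi^-$ by multiplying by $e^{-it\lambda(q)}$. For $t\le t_1$ multiply only the second component, and for $t>t_1$ multiply both.

The condition $0\le\lambda''\le1$ implies $\frac12(\lambda')^2\le q\lambda'-\lambda$. Hence (22) and (25) give
$$E(\psi^\sharp)\le E(\psi^-)-P(E_{\rm out}-2\sigma')+o(P).$$

Let $\tilde h$ be the operator $h$ built from the ground state close to $\psi_1^-$, centred at $z_-$. By (6), (10) and our choice of the least $\omega_S$,
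$$E(\psi^\sharp)\ge E(|\psi_1^-|,0)+\langle\psi_2^\sharp,\tilde h\psi_2^\sharp\rangle-o(P)\ge E_S+\omega_SP+\langle\psi_2^\sharp,\tilde h\psi_2^\sharp\rangle-o(P).$$
Combining these bounds with (20) and (21) yields
$$\langle\psi_2^\sharp,\tilde h\psi_2^\sharp\rangle\le-P\big(e_0\langle\phi_0,S\rangle^2-3\sigma'\big).$$

On the other hand, $\tilde h\ge-e_*$. A quadratic partition of unity at a fixed large radius $R$ gives
$$\langle\psi_2^\sharp,\tilde h\psi_2^\sharp\rangle\ge-e_*\int_{|z-z_-|\le R}n_2-CR^{-2}P .$$
Choosing $\sigma'$ small and $R$ large proves part 2 for $t\ge T$. For $1\le t\le T$ it follows from (12), after increasing $R$. ∎

If $e_*=e_0$ and $h$ has only one bound state, the constant $f_b$ is optimal, because the rest of (12) disperses. At weak coupling, $h$ becomes a Pöschl–Teller operator with $\phi_0\propto\operatorname{sech}^\nu(\kappa_Sy)$. Then

$$f_b\to\frac{\mathrm B\big(\frac{\nu+1}2,\frac12\big)^2}{2\,\mathrm B\big(\nu,\frac12\big)},\qquad\nu(\nu+1)=\frac{2b_0}{a_0},$$

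where $\mathrm B$ is the beta function. For the coupling ratio and tube spacing of [10], this limit has $\nu\approx0.75$ and $f_b>0.98$. Nearly all the transferred atoms then stay bound.

## 6. Summary and Outlook

A fast dimer–soliton collision has the outgoing state (7). It exchanges the atom fraction (11), changes the internal energy of the original dimer according to (13), and leaves a second dimer that survives up to times $\exp(v^\theta)$. To this order, none of these effects depends on the incoming relative phase.

The exchange amplitude $\beta$ is comparable to $b_0$ for $k_iy_0\lesssim1$, but tends to a value of order $e^{-d^2/2}$ at large $k_i$. For well-separated tubes, the second dimer is therefore extremely faint at large physical speed, which is consistent with the apparently elastic collisions in [10]. The weak-coupling limit is the more relevant one for observing it. That limit can also be taken below the threshold for transverse excitation.

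The theorems are asymptotic statements about the mean-field model, and we have not computed the speed above which they apply. They do not cover the slow reflection, fusion and resonances reported in [10]. Whether the second dimer survives for all time also remains open.
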